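\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}_3}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\numberwithin{equation}{section}

\title[Finite type classes of $\K$ up to three loops]
{Non-triviality of all finite type cohomology classes of the space of long knots in $\R^3$ up to three loops}
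\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graph cocycles give cohomology classes of the space $\K$ of long knots in $\R^3$, but their construction does not show that these classes are non-zero.
We prove that every non-zero rational class built from graphs with at most three loops is non-zero on $\K$, in every degree and every order.
The detecting cycles are made from alternating sums of knots by connected sums and Browder operations.
That these cycles suffice follows from the vanishing of the first homology of $GL_3(\Z)$.
As a corollary, we obtain about $n^2/24$ independent primitive one-cocycles in each odd order $n$, and about $n^2/48$ primitive two-cocycles in each even order $n$.
\end{abstract}

\maketitle

\section{Introduction}

By a {\em long knot} we mean a smooth embedding $\R\to\R^3$ that equals $t\mapsto(t,0,0)$ for $|t|\ge1$, and we write $\K$ for the space of long knots.
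Homology and cohomology have rational coefficients throughout.

Vassiliev's spectral sequence \cite{Vas90}, configuration space integrals \cite{CCL02} and Sinha's cosimplicial model \cite{Sinha09} all produce classes of knot spaces from the cohomology of a graph complex.
For knots in $\R^m$ with $m\ge4$, graph cohomology is the whole cohomology \cite{LTV10}.
For $m=3$ the spectral sequence still degenerates \cite{Moriya15,Moriya25,ST13}, so the classes exist.
But it is not known to converge to $H^*(\K)$, and the basic question is which of these {\em finite type classes} are non-zero.
In degree zero all of them are, by Kontsevich's theorem.

In positive degree the question has been answered for a few classes, by evaluating them on cycles.
The first is the Teiblum--Turchin class, of degree one and order three.
It was treated modulo $2$ in \cite{Turchin06,Vas01} and over $\R$ by Sakai \cite{Sakai11}, who evaluated it on Gramain cycles and on Browder operations.
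Recently Zhang \cite{Zhang26} obtained one-cocycles of combinatorial order four, and Mortier \cite{Mortier26} found one-cocycles of orders four and five.

Graph cohomology is graded by the number of loops, and each loop number from one on occurs in infinitely many orders.
In this paper we answer the question for all classes with at most three loops: none of them vanishes on $\K$ (Theorem~\ref{thm:main}).
There is no restriction on the degree or the order.
The Teiblum--Turchin class has three loops, and is the first of an infinite list of one-cocycles which we enumerate in Corollary~\ref{cor:count}.

The proof has two parts.
Theorem~\ref{thm:cycles} realizes every iterated Gerstenhaber bracket of chord diagrams by a cycle of $\K$.
Theorem~\ref{thm:generation} shows that these brackets generate graph homology up to three loops.
For the latter we compare three-loop graphs with Voronoi's decomposition of the cone of ternary quadratic forms.
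The brackets turn out to be the boundaries of the cells missing from the graph complex, so the obstruction is a group $H_1(GL_3(\Z);M)$, and this group is zero.

Several ingredients are due to others.
Evaluation on alternating sums of knots goes back to \cite{CCL02}.
It was applied to Browder operations by Sakai \cite{Sakai08,Sakai11} and to other cycles by Pelatt \cite{Pelatt}.
Two-loop graph homology was computed in \cite{CCTW14}.
The degree zero part of our three-loop calculation recovers the theorem of Moskovich and Ohtsuki \cite{MO07}, which Kuperberg has extended to four loops \cite{Kup26}.
The passage from graphs to cones of quadratic forms is the tropical Torelli map \cite{BMV11}.

We fall short of a complete answer: the question is not decided here for four or more loops (see Remark~\ref{rem:more}).

\section{Finite type classes}

\subsection{The cosimplicial model}
We recall what we need from \cite{Sinha06,Sinha09}.
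Put $C:=[-1,1]\times D^2$, and replace $\K$ by the homotopy equivalent space of long knots with $f([-1,1])\subset C$.
Sinha's space $X^k$ is a compactification of the space of $k$ distinct points in a box, each carrying a unit vector.
It is homotopy equivalent to $\Conf(\R^3,k)\times(S^2)^k$, and the $X^k$ form a cosimplicial space.
There are evaluation maps
\[
 ev_k:\K\times\Delta^k\to X^k,\qquad \Delta^k=\{-1\le t_1\le\dots\le t_k\le1\},
\]
which commute with the cofaces.
The point $ev_k(f;t)$ depends only on the values and first derivatives of $f$ at the $t_i$.

A {\em finite type cocycle} of degree $d$ is a cocycle $\omega=(\omega_0,\dots,\omega_k)$, $\omega_j\in C^{d+j}(X^j)$, in the direct sum total complex of singular cochains.
It defines $I(\omega)\in H^d(\K)$ by
\[
 \pair{I(\omega)}{z}=\sum_j\pm\pair{\omega_j}{(ev_j)_*(z\times\Delta^j)}.
\]
The filtration by $j$ gives Sinha's spectral sequence, and $\omega_k$ defines the {\em leading term} $c\in E_2^{-k,d+k}$ of $\omega$.
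This group is zero unless $d+k=2n$ is even, and $n$ is called the {\em order}.
The page $E_2$ is isomorphic to Vassiliev's first page \cite{Turchin07}.
By the degeneration quoted above, every element of $E_2^{-k,2n}$ is a leading term.
We use the degeneration only to know that such cocycles exist.

Let $\Pois(k)=H_*(\Conf(\R^3,k))$ be the operad of multilinear Poisson polynomials, with a bracket of degree two.
Its Hochschild complex $\bigoplus_k\Pois(k)$ has a product, given by juxtaposition, and the Gerstenhaber bracket
\begin{equation}\label{eq:bracket}
 [x,y]=x\circ y-(-1)^{(k-1)(l-1)}y\circ x,\qquad
 x\circ y=\sum_{i=1}^k(-1)^{(i-1)(l-1)}x\circ_iy,
\end{equation}
for $x\in\Pois(k)$ and $y\in\Pois(l)$.
Let $\cH$ be its homology.
A monomial in $\Pois(k)$ with $n$ brackets has order $n$ and degree $2n-k$.
The degree zero part of $\cH$ is spanned by the {\em chord diagrams}, that is, the products of $n$ brackets $[x_i,x_j]$ in $\Pois(2n)$.
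We put $\theta:=[x_1,x_2]$.

Taking all the unit vectors constant gives a pairing between $E_2$ and $\cH$.
It identifies $E_2$ with the space of functionals on $\cH$ that vanish on the ideal generated by $\theta$ and $[\theta,\theta]$; see \cite{LTV10,Turchin07}.

\subsection{Hairy graphs}
A {\em hairy graph} is a finite connected graph with at least one univalent vertex and no bivalent vertex.
An edge ending at a univalent vertex is a {\em hair}.
An orientation is an ordering of the vertices together with directions of the edges.
A transposition of vertices or the reversal of an edge changes the sign.
A graph with first Betti number $g$ (the number of {\em loops}) and $h$ univalent vertices has order $g+h-1$.
Its degree is the sum of $(\text{valence}-3)$ over the other vertices.

The differential $\partial$ splits a vertex in all possible ways into two vertices of valence at least three, joined by a new edge.
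Let $\cP_{g,h}$ denote the homology, and put $\cP_g:=\bigoplus_h\cP_{g,h}$ and $\cP:=\bigoplus_g\cP_g$.
Let $\Gamma\bullet\Gamma'$ be the sum over all ways of removing a univalent vertex of $\Gamma$ and attaching the free edge to a non-univalent vertex of $\Gamma'$.
The graded commutator $\{\Gamma,\Gamma'\}=\Gamma\bullet\Gamma'\pm\Gamma'\bullet\Gamma$ descends to $\cP$.

\begin{thm}[\cite{Turchin10,Willwacher15}]\label{thm:known}
The algebra $\cH$ is the free graded commutative algebra on $\cP$, compatibly with order and degree, and $\theta$ is the graph with one edge.
The subspace $\cP$ is closed under the bracket \eqref{eq:bracket}.
For $x\in\cP_g$ and $y\in\cP_{g'}$, the bracket $[x,y]$ equals $\{x,y\}$, up to a non-zero normalizing factor, plus terms with more than $g+g'$ loops.
\end{thm}

Let $\cJ\subset\cH$ be the ideal generated by the $\cP_g$ with $g\ge4$.
We say that $c\in E_2$ {\em has at most three loops} if it vanishes on $\cJ$.

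\subsection{The main theorem}
Let $\cG\subset\cH$ be the smallest subspace that contains the chord diagrams and is closed under products and brackets.

\begin{thm}\label{thm:generation}
$\cG+\cJ=\cH$.
\end{thm}

\begin{thm}\label{thm:cycles}
Let $x\in\Pois(k)$ have degree $d$ and be obtained from chord diagrams by repeated products and brackets.
Then there is an integral $d$-cycle $z$ of $\K$ such that $\pair{I(\omega)}{z}=\pm\pair{c}{x}$ for every finite type cocycle $\omega=(\omega_0,\dots,\omega_k)$ of degree $d$ with leading term $c$.
\end{thm}

These are proved in \S\ref{sec:graphs} and \S\ref{sec:cycles}.
Our main result follows from them.

\begin{thm}\label{thm:main}
If the leading term of a finite type cocycle $\omega$ is non-zero and has at most three loops, then $I(\omega)\ne0$ in $H^*(\K)$.
\end{thm}

\begin{proof}
The leading term $c$ is a non-zero functional on $\cH$ that vanishes on $\cJ$.
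By Theorem~\ref{thm:generation} it is non-zero on $\cG$.
So it is non-zero on some element $x$ as in Theorem~\ref{thm:cycles}, of the same degree and order as $c$.
That theorem gives a cycle on which $I(\omega)$ is non-zero.
\end{proof}

Call $c\in E_2$ {\em primitive} if it vanishes on products.
Let $a_d(n)$ be the dimension of the space of primitive elements of degree $d$ and order $n$ with at most three loops.
Put $R(s):=(1-s^2)(1-s^4)(1-s^6)$.

\begin{cor}\label{cor:count}
Linearly independent leading terms with at most three loops give linearly independent classes in $H^*(\K)$.
We have $a_d(n)=0$ for $d\ge3$, and
\begin{align*}
 \sum_na_1(n)s^n&=\frac{s^2}{(1-s^2)(1-s^6)}-s^2+\frac{s^3+s^7+s^9-s^{11}}{R(s)},\\
 \sum_na_2(n)s^n&=\frac{s^8+s^{10}-s^{12}}{R(s)}.
\end{align*}
In particular $a_1(n)\sim n^2/24$ for odd $n$, and $a_2(n)\sim n^2/48$ for even $n$.
\end{cor}

The proof is at the end of \S\ref{sec:graphs}.

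\section{Graphs with at most three loops}\label{sec:graphs}

\subsection{Cores}
A graph with two hairs at one vertex is zero, since exchanging them reverses the orientation.
So the only non-zero tree is $\theta$, and the only non-zero one-loop graphs are the wheels $w_a$ with an even number $a$ of hairs.
All of these have degree zero.

Now let $g\ge2$.
A non-zero hairy graph consists of a {\em core} $\Gamma$, whose vertices have valence at least three, with at most one hair at each vertex and a row of hairs along each edge.
Write $\xi_v$ for a hair at the vertex $v$, and $x_e$ for a hair on the directed edge $e$.
The $\xi_v$ are odd, the $x_e$ are even, and reversing $e$ changes the sign of $x_e$.
The differential has two parts.
\begin{itemize}
\item The first replaces $\xi_v$ by the sum of the $x_e$ over the edges leaving $v$.
\item The second splits a vertex $v$ of the core into $v'$ and $v''$, and replaces $\xi_v$ by $\xi_{v'}+\xi_{v''}$.
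\end{itemize}
Thus the hairs form the graded symmetric algebra on the cellular cochain complex of $\Gamma$ (compare \cite{CCTW14,TW17}).
The homology of this algebra is $\Sym\,H^1(\Gamma)\oplus\xi\cdot\Sym\,H^1(\Gamma)$, where $\xi:=\sum_v\xi_v$.

An orientation of $\Gamma$ is equivalent to an ordering of its edge set $E(\Gamma)$ together with an orientation of $H^1(\Gamma)$ \cite{CV03}.
Define
\[
 G_{g,h}:=\bigoplus_\Gamma\bigl(\det\Q^{E(\Gamma)}\otimes\det H^1(\Gamma)\otimes\Sym^hH^1(\Gamma)\bigr)_{\Aut\Gamma},
\]
where $\Gamma$ runs over the cores with $g$ loops.
The degree is $3g-3-|E(\Gamma)|$.
The differential splits a vertex and appends the new edge to the ordering.
We write $\Gamma(f)$ for the element given by $f\in\Sym^hH^1(\Gamma)$ and a choice of orientation.

Setting all $\xi_v=0$ and passing to $H^1(\Gamma)$ is a chain map $\pi$ from hairy graphs to $G_{g,h}$.
The filtration by the number of edges of the core gives a spectral sequence with two rows, hence an exact sequence
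\begin{equation}\label{eq:les}
 H_{d+1}(G_{g,h})\to H_{d-1}(G_{g,h-1})\xrightarrow{\ j\ }(\cP_{g,h})_d\xrightarrow{\ \pi\ }H_d(G_{g,h})\to H_{d-2}(G_{g,h-1}).
\end{equation}
The map $j$ is induced by multiplication by $\xi$.
If $y$ is a hairy cycle, then
\begin{equation}\label{eq:xi}
 j(\pi y)=\pm\xi y=\pm\tfrac12\{\theta,y\}.
\end{equation}
To see the last equality, note that $\{\theta,y\}$ adds a hair to each non-univalent vertex of $y$, and the terms with two hairs at one vertex vanish.

The next lemma is a version with coefficients of the theorem of \cite{CGHV05}.

\begin{lem}\label{lem:cut}
For $g\le3$, the cores that are not disconnected by removing any one point span a subcomplex of $G_{g,h}$ with the same homology as $G_{g,h}$.
\end{lem}

\begin{proof}
A cut point persists when an edge is contracted, so these cores span a subcomplex.
Filter the quotient by the number of edges that are not bridges.
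The associated graded differential only creates bridges.

Fix the graph $\Gamma_0$ obtained by contracting all bridges.
It has at least one cut vertex, and two or three branches meet at each cut vertex.
Where two branches meet, one bridge can be inserted.
Where three meet, there are three possible bridges, each separating one branch from the others, and they can be inserted independently.
The coefficients do not change when bridges are inserted.
So, before taking coinvariants under $\Aut\Gamma_0$, the summand of $\Gamma_0$ is a tensor product with at least one acyclic factor $\Q\xrightarrow{\cong}\Q$.
It is therefore acyclic.
\end{proof}

For $g=2$ the only such core is the theta graph $\Theta$.
For $g=3$ there are four:
\begin{itemize}
\item in degree $0$, the tetrahedron $K$, and the square $D$ with two opposite sides doubled;
\item in degree $1$, the triangle $T$ with two sides doubled;
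\item in degree $2$, the graph $B$ with two vertices joined by four edges.
\end{itemize}
We use the same letters for the corresponding summands of $G_{3,h}$.

\begin{lem}\label{lem:parity}
We have $H_d(G_{2,h})=0$ for $d\ge1$ and $H_d(G_{3,h})=0$ for $d\ge2$.
If $h$ is even, then $H_1(G_{3,h})=0$ and $H_0(G_{3,h})\cong K$.
If $h$ is odd, then $G_{3,h}$ has the homology of $B\to T\to K$.
\end{lem}

\begin{proof}
The case $g=2$ follows from Lemma~\ref{lem:cut}.

The graph $B$ has an involution that exchanges its vertices and reverses each edge.
It acts by $-1$ on $H^1(B)$, hence by $(-1)^{h+1}$ on the summand $B$.
The graph $D$ has an involution that reverses the four doubled edges and exchanges the two single edges.
It also acts by $-1$ on $H^1$, hence by $(-1)^h$ on the summand $D$.
So $B=0$ for even $h$, and $D=0$ for odd $h$.

For odd $h$, the map $\partial:B\to T$ followed by contraction of the single edge of $T$ is multiplication by $6$.
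Hence $\partial$ is injective on $B$.

For even $h$, exactly one splitting of $T$ gives $D$.
Contracting either single edge of $D$ gives $T$, and the two contractions are exchanged by the involution.
Thus the component $T\to D$ of $\partial$ is an isomorphism, with inverse half the sum of these contractions.
The remaining assertions follow.
\end{proof}

\subsection{Comparison with the Voronoi complex}
The main step is the following.

\begin{thm}\label{thm:odd}
Let $h$ be odd.
Then $H_0(G_{3,h})=0$, and $H_1(G_{3,h})$ is spanned by the classes $\pi\{w_a,y\}$, where $w_a$ is a wheel and $y\in\cP_2$ has degree zero.
\end{thm}

\begin{proof}
{\em Step 1: an exact complex.}
Let $L=\Z^3$, with basis $e_1,e_2,e_3$.
Consider the simplicial cone in $\Sym^2L\otimes\R$ spanned by the squares of the six vectors $e_i$ and $e_i-e_j$.
Its $GL_3(\Z)$-translates and their faces decompose the open cone of positive definite forms; this is Voronoi's decomposition (see \cite{Soule78}).
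We consider only the cones that meet the open cone.
They have finite stabilizers and finitely many cofaces.

For a graph $\Gamma$ and an identification $H^1(\Gamma;\Z)\cong L$, let $\sigma_\Gamma$ be the cone spanned by the squares $x_e^2$.
The six-dimensional cone above is $\sigma_K$, and passing to a face corresponds to contracting edges.
So the cones of dimensions six, five and four form the orbits of
\[
 \sigma_K;\qquad\sigma_T;\qquad\sigma_B,\ \sigma_Y,
\]
where $Y$ is $\Theta$ with a loop attached at one of its vertices.

Put $M:=\det L\otimes\Sym^hL\otimes\Q$.
Let $V_d$ be the space of $GL_3(\Z)$-coinvariants of $\bigoplus_{\dim\sigma=6-d}\mathrm{or}(\sigma)\otimes M$, where an orientation of $\sigma$ is an ordering of its generators.
The coboundary $\delta:V_d\to V_{d-1}$ is the sum over the cofaces, with the new generator appended to the ordering.

Without the factor $M$ and the coinvariants, this is the complex of compactly supported cellular cochains of the open cone.
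The open cone is homeomorphic to $\R^6$, and $GL_3(\Z)$ preserves its orientation, since it acts on $\Lambda^6\Sym^2L$ by $\det^4$.
So that complex is a projective resolution of the trivial $\Q[GL_3(\Z)]$-module $\Q$.
Therefore
\[
 H_d(V)=H_d(GL_3(\Z);M).
\]
This is zero for $d=0$, since $M$ is a non-trivial irreducible representation of $SL_3(\Z)$.
It is also zero for $d=1$, since $H^1(SL_3(\Z);N)=0$ for every finite-dimensional algebraic representation $N$ (see \cite[\S16]{BMS67}, \cite{Raghunathan67}).

{\em Step 2: the cones of $K$, $T$ and $B$.}
Let $\Gamma$ be one of these graphs.
An element of the stabilizer of $\sigma_\Gamma$ permutes the lines $\Q x_e$ and preserves their linear dependencies.
In each of the three cases every such permutation comes from a graph automorphism, and only $\pm1$ fix all the lines.
So the stabilizer is generated by $\Aut\Gamma$ and $-1$.
Its order is $48$, $16$ and $48$ for $K$, $T$ and $B$ respectively.
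Since $h$ is odd, $-1$ acts trivially on $M$.
Hence the summand of $\sigma_\Gamma$ in $V$ is the summand $\Gamma$ of $G_{3,h}$.

The two splittings of $T$ that give $K$ correspond to the two cofaces of $\sigma_T$.
So $\partial=\delta$ on $T$.
The cone $\sigma_B$ has three cofaces, obtained by adding a generator $(x_1+x_i)^2$, where $x_1,\dots,x_4$ belong to the four edges.
Each arises from one splitting at each vertex of $B$.
So $\partial=2\delta$ on $B$.

Step 1 and Lemma~\ref{lem:parity} now show that $H_0(G_{3,h})=0$.
They also show that $H_1(G_{3,h})$ is spanned by the elements $\delta\sigma_Y(f)\in T$ with $f\in\Sym^hH^1(Y)$.

{\em Step 3: the cone of $Y$.}
Let $x_1,x_2,x_3$, with $x_1+x_2+x_3=0$, belong to the edges of $\Theta\subset Y$, and let $z$ belong to the loop.
The stabilizer of $\sigma_Y$ has order $24$.
It is generated by the permutations of the $x_i$, their simultaneous change of sign, and $z\mapsto-z$.
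A permutation acts by its sign on both $\mathrm{or}(\sigma_Y)$ and $\det L$.
So we may assume that
\[
 f=p(x_1,x_2,x_3)\,z^m,\qquad p\text{ symmetric, homogeneous of even degree},\qquad m\text{ odd}.
\]
Each five-dimensional cone has four faces in the orbit of $\sigma_Y$.
Hence $\sigma_Y$ has $24\cdot4/16=6$ cofaces.

Now compute $\partial Y(f)$ in $G_{3,h}$.
The five-valent vertex of $Y$ has ten splittings.
\begin{itemize}
\item Six separate the two ends of the loop.
They give the graph $T$, with new edge $x_i\pm z$.
These are the six cofaces of $\sigma_Y$, so the sum of these terms is $\delta\sigma_Y(f)$.
\item Three move the loop to the midpoint of an edge of $\Theta$.
The resulting graph has an automorphism that exchanges the two vertices of $\Theta$ and fixes the loop.
It transposes two edges, preserves $f$, and has determinant $1$ on $H^1$.
So these terms vanish.
\item One gives the graph $Y'$ in which the loop is joined to a vertex of $\Theta$ by a bridge.
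\end{itemize}
Thus $\delta\sigma_Y(f)$ is homologous to $-Y'(f)$.

Suppose that $\deg p>0$.
Let $y\in\cP_2$ be the theta graph with hairs given by a symmetric homogeneous lift of $p$ to $\Q[x_1,x_2,x_3]$.
In $\{w_{m+1},y\}$, a term in which an edge is attached to a vertex already carrying a hair contains some $\xi_v$, and is killed by $\pi$.
The remaining terms attach one of the $m+1$ hairs of the wheel to one of the two vertices of $\Theta$.
They are all equal, by the symmetries of $w_{m+1}$ and $y$.
Hence
\[
 \pi\{w_{m+1},y\}=\pm2(m+1)\,Y'(f).
\]

Finally suppose that $p=1$, so that $m=h$.
The group $\Aut T$ is transitive on the four doubled edges of $T$.
So $\delta\sigma_Y(z^h)$ is a multiple of $T(x_e^h)$, where $e$ is any one of them.
The permutations of the other three edges of $B$ fix $B(x_1^h)$ and permute the three cofaces of $\sigma_B$ transitively.
So $\partial B(x_1^h)=\pm6\,T(x_e^h)$, and $\delta\sigma_Y(z^h)$ is a boundary.
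\end{proof}

\subsection{Generation by brackets}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
The space of indecomposables of $\cH/\cJ$ is $\bigoplus_{g\le3}\cP_g$.
It suffices to show that $\cG$ maps onto it.
This is clear in degree zero, and so for $g\le1$.

Let $g=2$ or $3$.
By Lemma~\ref{lem:parity}, the sequence \eqref{eq:les} is short exact:
\begin{equation}\label{eq:ses}
 0\to H_{d-1}(G_{g,h-1})\xrightarrow{\ j\ }(\cP_{g,h})_d\xrightarrow{\ \pi\ }H_d(G_{g,h})\to0 .
\end{equation}
First let $h\ge2$.
For $d=1$, the image of $j$ is spanned by the $\{\theta,y\}$ with $y$ of degree zero, by \eqref{eq:xi}.
The quotient is zero or spanned by the $\pi\{w_a,y\}$, by Lemma~\ref{lem:parity} and Theorem~\ref{thm:odd}.
For $d=2$ the quotient is zero, and the image of $j$ is spanned by the $\{\theta,\{w_a,y\}\}$.
For $d\ge3$ the group is zero.
By Theorem~\ref{thm:known}, each of these generators agrees with an element of $\cG\cap\cP$ up to terms with more loops.

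There remains $h=1$.
The space $H_1(G_{3,1})$ is zero by Theorem~\ref{thm:odd}, because no bracket $\{w_a,y\}$ has exactly one hair.
So only $j(\Theta)$ and $j(K)$ are left.
By \eqref{eq:ses} they span the whole degree one part of $\cP$ in orders two and three respectively.
We must find elements of $\cG$ in these bidegrees that are not decomposable.
Both calculations are known (see \cite{Sakai08,Turchin07}), and we repeat them, writing $i$ for $x_i$.

In order two, $[\theta,\theta]=2[[1,3],2]$.
This is neither a boundary nor decomposable, since no monomial in two variables has two brackets and $\cH$ is spanned by $\theta$ in order one.

In order three, let $v=[1,3][2,4]$.
Then \eqref{eq:bracket} and the Jacobi identity give
\begin{multline*}
 [\theta,v]=[2,4][[1,5],3]+[1,3][[2,5],4]+[3,5][[1,4],2]\\
 -[1,4][[2,3],5]+[2,5][1,[3,4]].
\end{multline*}
Let $\alpha_{ij}\in H^2(\Conf(\R^3,5))$ be the standard generators, and put
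\[
 \phi=\alpha_{12}\alpha_{14}\alpha_{35}-\alpha_{13}\alpha_{14}\alpha_{25}+\alpha_{13}\alpha_{15}\alpha_{24}.
\]
Apply the alternating sum of the faces, which merge adjacent indices.
By the Arnold relation the three monomials give $A-A'$, $A-A'+A''$ and $A''$, where
\[
 A=\alpha_{12}\alpha_{13}\alpha_{24},\qquad A'=\alpha_{12}\alpha_{13}\alpha_{14},\qquad A''=\alpha_{13}\alpha_{14}\alpha_{24}.
\]
So $\phi$ is a cocycle.
It vanishes on products, since in each monomial every gap between consecutive indices is spanned by some $\alpha_{ij}$.
Finally $\pair{\phi}{[\theta,v]}=2$, so $[\theta,v]$ is not decomposable.

A descending induction on $g$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
In a non-trivial linear combination of the cocycles, the terms of highest order have a non-zero leading term with at most three loops.
So the first assertion follows from Theorem~\ref{thm:main}.

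We count by the number of hairs, with the variable $t$.
The summand $\Theta$ has Poincar\'e series $1/((1-t^2)(1-t^6))$.
The summand $K$ has series $1/R(t)$ for even $h$ and $t^9/R(t)$ for odd $h$ \cite{MO07}.
For odd $h$, the summands $B$ and $T$ are the odd parts of the invariants in $\Q[x_1,\dots,x_4]/(\sum x_i)$ of the symmetric group and of its dihedral subgroup of order eight.
Their series are $t^3/R(t)$ and $t^3(1+t^2+t^4)/R(t)$.
For odd $h$ only $H_1(G_{3,h})$ is non-zero, so its series is
\[
 \frac{t^3(1+t^2+t^4)-t^3-t^9}{R(t)}=\frac{t^5+t^7-t^9}{R(t)}.
\]
Now use \eqref{eq:ses} and $n=g+h-1$, and remove the class $[\theta,\theta]$.
\end{proof}

\section{Evaluation on some cycles}\label{sec:cycles}

\subsection{Alternating sums}\label{ss:alt}
Let $U$ be an oriented manifold, $E$ a finite set, and $\varphi^\varepsilon:U\to W$, for $\varepsilon\in\{0,1\}^E$, continuous maps to a space $W$.
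Suppose that $\varphi^\varepsilon$ is independent of $\varepsilon_e$ on an open set $U_e$, and that the {\em active locus} $Z:=U\setminus\bigcup_eU_e$ is compact.
The chain map $\sum_\varepsilon(-1)^{|\varepsilon|}\varphi^\varepsilon_*$ kills every simplex lying in some $U_e$.
So it induces a map $H_*(U,U\setminus Z)\to H_*(W)$.
We write $[\varphi]\in H_{\dim U}(W)$ for the image of the fundamental class.

The following properties come from the naturality of singular chains.
\begin{itemize}
\item $[\varphi]$ is unchanged if $U$ is replaced by a neighborhood of $Z$, if the $U_e$ are replaced by other sets with the same properties, or by a homotopy through maps with these properties.
\item It is additive over disjoint unions and natural in $W$.
\item The class of a product of two such systems is the cross product of their classes.
\end{itemize}

\subsection{Families and their symbols}
Following Budney \cite{Budney07}, a {\em thick knot} is a self-embedding of $\R\times D^2$ that is the identity outside $C$.
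Its restriction to the axis is a long knot.

\begin{definition}\label{def:family}
A {\em family} $F$ of degree $d$ and length $k$ consists of a closed oriented $d$-manifold $P$, a finite set $E$, thick knots $f^\varepsilon_u$ depending continuously on $u\in P$ for each $\varepsilon\in\{0,1\}^E$, and compact sets $A_e\subset P\times(-1,1)$.
We require the following, where $A_e(u):=\{t\mid(u,t)\in A_e\}$.
\begin{enumerate}
\item If $t\notin A_e(u)$, then $f^\varepsilon_u$ is independent of $\varepsilon_e$ on $\{t\}\times D^2$.
\item For each $u$, no set of fewer than $k$ points meets all the $A_e(u)$.
\end{enumerate}
The family defines the cycle $z(F):=\sum_\varepsilon(-1)^{|\varepsilon|}f^\varepsilon_*[P]$ of $\K$.
\end{definition}

By compactness there is $\eta>0$ such that (2) remains true when points are replaced by intervals of length at most $\eta$.

Let $\cE(k)$ be the space of $k$-tuples of orientation preserving embeddings $C\to C$ with disjoint images.
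These spaces form an operad under composition.
Taking values and derivatives at the center identifies $\cE(k)$, up to homotopy, with the space of framed configurations.
This also gives a map $q:\cE(k)\to X^k$.
The embeddings given by translations and scalings form a little $3$-disks suboperad, so $\Pois$ is a suboperad of $H_*(\cE)$.

Choose $\rho>0$ much smaller than $\eta$ and than the distances from the $A_e$ to $P\times\{\pm1\}$.
Put $\iota_t(s,w):=(t+\rho s,w)$ for $(s,w)\in C$, and define
\[
 \varphi^\varepsilon(u;t_1,\dots,t_k):=(f^\varepsilon_u\circ\iota_{t_1},\dots,f^\varepsilon_u\circ\iota_{t_k}).
\]
Let $U_e\subset P\times\Delta^k$ be the set where all the intervals $[t_i-\rho,t_i+\rho]$ miss $A_e(u)$.
On the active locus these intervals are disjoint and lie in $(-1,1)$, by the choice of $\rho$.
So near that locus $\varphi^\varepsilon$ takes values in $\cE(k)$.
The {\em symbol} of $F$ is
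\[
 \sigma(F):=[\varphi]\in H_{d+k}(\cE(k)).
\]
By homotopy invariance it does not depend on $\rho$, and we may use a different small radius for each $t_i$.

\begin{lem}\label{lem:pairing}
If $\omega=(\omega_0,\dots,\omega_k)$ is a finite type cocycle of degree $d$, then
$\pair{I(\omega)}{z(F)}=\pm\pair{[\omega_k]}{q_*\sigma(F)}$.
\end{lem}

\begin{proof}
We may compute $I(\omega)$ after applying the same iterated barycentric subdivision to all the chains $[P]\times\Delta^j$ with $j\le k$.
Indeed subdivision is natural and is naturally chain homotopic to the identity.

On the open set where no $t_i$ lies in $A_e(u)$, the point $ev_j(f^\varepsilon_u;t)$ is independent of $\varepsilon_e$.
For $j<k$ these sets cover $P\times\Delta^j$, by condition (2).
So after a sufficiently fine subdivision the alternating sum of the images of $[P]\times\Delta^j$ is the zero chain, and $\omega_j$ does not contribute.

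For $j=k$ the same sets cover the boundary of $P\times\Delta^k$.
The alternating sum is then a cycle, which represents the class of \S\ref{ss:alt} for the maps $ev_k(f^\varepsilon_u;t)$.
Near the active locus these maps are $q\circ\varphi^\varepsilon$.
\end{proof}

\begin{lem}\label{lem:chord}
Up to sign, every chord diagram of order $n$ is the symbol of a family of degree zero and length $2n$.
\end{lem}

\begin{proof}
Choose disjoint closed intervals $A_1<\dots<A_{2n}$ in $(-1,1)$.
Over each $A_i$ replace the axis by two arcs that agree near their ends, so that they form a loop $\gamma_i$.
Embed the resulting graph in $C$ so that $\gamma_i$ and $\gamma_j$ have linking number $1$ if $[x_i,x_j]$ is a chord, and $0$ otherwise.
Thicken the arcs to thin tubes, and let $f^\varepsilon$ use the tube numbered $\varepsilon_i$ over $A_i$.
By twisting one tube over each $A_i$ if necessary, we arrange that the loop of frames along $\gamma_i$ is null-homotopic.

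The symbol is then the class of the torus $\prod_i\gamma_i$ in $\Conf(\R^3,2n)$, with constant frames.
The class $\alpha_{ij}$ is pulled back from $\gamma_i\times\gamma_j$.
So a product of $n$ such classes vanishes on the torus unless its pairs form a perfect matching.
In that case its value is, up to sign, the product of the linking numbers.
This characterizes the chord diagram.
\end{proof}

\subsection{The Browder operation}
For an interval $J\subset[-1,1]$, let $\lambda_J:[-1,1]\to J$ be the increasing affine map.
For a thick knot $f$, let $f_J$ be its conjugate by $\lambda_J\times\mathrm{id}$, which is supported in $J\times D^2$.
If $J$ and $J'$ are disjoint, then $f_J$ and $g_{J'}$ commute.

\begin{lem}\label{lem:browder}
Let $F$ and $F'$ be families of degrees $d,d'$ and lengths $k,l$, with $d+k$ and $d'+l$ even.
Let $x$ and $y$ be their symbols.
Then there is a family of degree $d+d'$ and length $k+l$ with symbol $\pm xy$.
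There is also a family of degree $d+d'+1$ and length $k+l-1$ with symbol $\pm[x,y]$.
\end{lem}

\begin{proof}
Write $f$ and $g$ for the thick knots of $F$ and $F'$, and use the index set $E\sqcup E'$.
For the product take $f_J\circ g_{J'}$ with $J$ to the left of $J'$.
The claim follows from the cross product property.

For the bracket we use Budney's loop, with parameter space $S^1\times P\times P'$.
The circle consists of four arcs.
\begin{itemize}
\item[(i)] Take $g_{J'}\circ f_J$ with $J'=[-\frac12,\frac12]$.
The interval $J$ is very short, and its center $s$ moves from the left of $J'$ to the right of $J'$.
\item[(ii)] Keeping $J'$ to the left of $J$, move the intervals until $J=[-\frac12,\frac12]$ and $J'$ is very short.
\item[(iii)] Take $f_J\circ g_{J'}$, and move $J'$ from the left of $J$ to the right of $J$.
\item[(iv)] Keeping $J$ to the left of $J'$, return to the initial position.
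\end{itemize}
The sets required in Definition~\ref{def:family} are $\lambda_J(A_e(u))$ for $e\in E$ and $\lambda_{J'}(A'_{e'}(u'))$ for $e'\in E'$, with one change.
On (i), we add all of $J$ to the set $\lambda_{J'}(A'_{e'}(u'))$ whenever $J$ meets it.
On (iii) we do the same with the roles of the two families exchanged.
Condition (1) holds because $f_J$ preserves $J\times D^2$ and $g_{J'}$ preserves $J'\times D^2$.

On (ii) and (iv), at least $k+l$ points are needed to meet all the sets.
On (i), at least $k$ points are needed in $J$.
The remaining points, together with the short interval $J$, must meet all the $\lambda_{J'}(A'_{e'}(u'))$.
So at least $l-1$ further points are needed.
The arc (iii) is symmetric, and thus the family has length $k+l-1$.

We compute the symbol using a radius much smaller than the short intervals.
The active locus lies over (i) and (iii).
Over (i) it is a disjoint union of pieces indexed by $j=1,\dots,l$.
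In the $j$-th piece there are exactly $k$ points $\tau_1,\dots,\tau_k$ in $J$, and $j-1$ of the other $l-1$ points lie to the left of $J$.
Regard the center $s$ of $J$ as the $j$-th point for $F'$, with radius half the length of $J$.
After rescaling by $\lambda_{J'}$ and $\lambda_J$, a neighborhood of this piece is a neighborhood of the product of the active loci of $F'$ and $F$.
There the map to $\cE(k+l-1)$ is the operadic composition $\varphi_{F'}\circ_j\varphi_F$, followed by $\lambda_{J'}\times\mathrm{id}$, which is isotopic to the identity.
So the piece contributes $\pm y\circ_jx$.

The sign is that of the permutation of coordinates
\[
 (s,u,u',t_1,\dots,t_{j-1},\tau,t_{j+1},\dots,t_l)\longmapsto(u',t_1,\dots,t_{j-1},s,t_{j+1},\dots,t_l,u,\tau).
\]
Since $d\equiv k$ and $d'\equiv l$ modulo $2$, it equals $(-1)^{l(k-1)+(j-1)(k-1)}$.
On (iii) the roles are exchanged, and there is an additional factor $(-1)^{kl}$ from the order of $u$ and $u'$.
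So the $i$-th piece there contributes $(-1)^{k+(i-1)(l-1)}x\circ_iy$.
The total is
\[
 (-1)^k\,x\circ y+(-1)^{l(k-1)}\,y\circ x=(-1)^k[x,y].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
By Lemmas~\ref{lem:chord} and \ref{lem:browder} and induction, $\pm x$ is the symbol of a family $F$ of degree $d$ and length $k$.
On $\Pois(k)$ the map $q_*$ is the inclusion given by constant unit vectors.
So Lemma~\ref{lem:pairing} gives $\pair{I(\omega)}{z(F)}=\pm\pair{c}{x}$.
\end{proof}

\begin{rem}
Brackets with $\theta$ correspond to the Gramain cycles used in \cite{Mortier26,Sakai11}, and they alone would not suffice.
For odd $n$, the degree zero part of $\bigoplus_{g\le3}\cP_g$ in order $n-1$ has dimension about $n^2/48$, which is only half of $a_1(n)$.
\end{rem}

\begin{rem}\label{rem:more}
Theorem~\ref{thm:cycles} holds for any number of loops.
The restriction in Theorem~\ref{thm:main} comes from Theorem~\ref{thm:generation}.
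The cone of a graph with $g$ loops has dimension at most $3g-3$, while the cone of quadratic forms in $g$ variables has dimension $g(g+1)/2$.
For $g\ge4$ the graphs therefore no longer fill the Voronoi decomposition, and the proof of Theorem~\ref{thm:odd} does not apply.
\end{rem}

\end{document}
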